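\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ehz}{c_{_{\rm EHZ}}}
\newcommand{\clr}{c_{_{\rm LR}}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Sys}{\mathrm{Sys}}

\begin{document}

\title{Counterexamples to the Isoperimetric and Coisotropic\\ Forms of Viterbo's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that in every dimension $2n\ge 24$ the ball does not maximize the
Ekeland--Hofer--Zehnder capacity among convex bodies of given surface area, or of given
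$j$-th intrinsic volume for any $j\ge 23n/12$. For $j=o(n)$ we prove that it is
asymptotically a maximizer. We also show that the coisotropic analogue of Viterbo's
inequality fails by a factor exponential in the dimension.
\end{abstract}

\section{Introduction and Results}

Symplectic capacities measure the size of a domain in phase space in a way that is preserved
by Hamiltonian motion. They are hard to compute, and much work has gone into bounding them by
classical geometric quantities. For a convex body $K\subset\R^{2n}$, that is, a compact convex
set with nonempty interior, the central example is the Ekeland--Hofer--Zehnder capacity
$\ehz(K)$. If $\partial K$ is smooth, it is the least action of a closed characteristic on
$\partial K$~\cite{HZ}. It is continuous in the Hausdorff metric, and the unit ball $B$ has
capacity $\pi$.

Viterbo~\cite{V} conjectured that the systolic ratio
$$\Sys(K):=\frac{\ehz(K)^n}{n!\,\Vol(K)}$$
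never exceeds one. Haim-Kislev and Ostrover~\cite{HKO} disproved this. Their example leaves
open the weaker statements obtained by replacing volume with a coarser measure of size, and
these are our main subject.

\begin{definition}
For $1\le j\le 2n$, the \emph{$j$-th radius} of a convex body $K\subset\R^{2n}$ is
$$r_j(K):=\left(\frac{V(K[j],B[2n-j])}{\Vol(B)}\right)^{1/j},$$
where $V$ denotes mixed volume. It is the radius of the ball with the same $j$-th intrinsic
volume as $K$.
\end{definition}

Thus $r_{2n}$ is determined by the volume, $r_{2n-1}$ by the surface area, and $r_1$ is half
the mean width. The Aleksandrov--Fenchel inequalities give $r_1\ge r_2\ge\dots\ge r_{2n}$, so
the inequalities
\begin{equation}\tag{$\mathrm V_j$}
\ehz(K)\le \pi\, r_j(K)^2
\end{equation}
get stronger as $j$ increases. The last one, $(\mathrm V_{2n})$, is Viterbo's inequality. It
holds up to a universal factor by a theorem of Artstein-Avidan, Milman and
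Ostrover~\cite{AMO}, and exactly near the ball~\cite{ABHS,AB}. The first one, $(\mathrm V_1)$,
was proved for all convex bodies by Artstein-Avidan and Ostrover~\cite{AO}. Ahn and
Kerman~\cite{AK} recently asked about the range in between.

\begin{question}[Ahn--Kerman]\label{q}
Is there an $i\in[1,2n-2]$ such that $(\mathrm V_{2n-i})$ holds for all convex bodies in
$\R^{2n}$?
\end{question}

The case $i=1$ is the isoperimetric form of Viterbo's conjecture: it says that the ball has
the largest capacity among convex bodies of given surface area. Our first result disproves
this, and shows that no index $i$ works in all high dimensions.

\begin{theorem}\label{thm-false}
For every $n\ge 12$ there is a smooth strictly convex body in $\R^{2n}$ that violates
$(\mathrm V_{2n-i})$ for all $0\le i\le n/12$.
\end{theorem}

Our second result shows that for $j=o(n)$ the inequality $(\mathrm V_j)$ holds up to a factor
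$1+o(1)$. No symmetry or regularity is assumed.

\begin{theorem}\label{thm-true}
There is a universal constant $C$ such that for every convex body $K\subset\R^{2n}$ and every
$1\le j\le 2n$,
$$\ehz(K)\le\Bigl(1+C\,(j/n)^{1/6}\Bigr)\,\pi\,r_j(K)^2 .$$
\end{theorem}

We stress that these two theorems do not answer Question~\ref{q} completely. They exclude the
indices $i\le n/12$, but Theorem~\ref{thm-true} has an error term, and we do not prove the
exact inequality $(\mathrm V_j)$ for any $j\ge2$.

\medskip

The counterexamples are short deductions from the example in~\cite{HKO}, which we now recall.
Let $Q\subset\R^2$ be a regular pentagon inscribed in the unit circle, and let $Q'$ be its
rotation through a right angle. Let $P=Q\times Q'\subset\R^2_q\oplus\R^2_p$ be their
Lagrangian product. By computing the shortest closed Minkowski billiard trajectories,
Haim-Kislev and Ostrover proved that
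\begin{equation}\label{pentagon}
\ehz(P)=c_0:=2\cos\tfrac{\pi}{10}\bigl(1+\cos\tfrac{\pi}{5}\bigr),
\qquad \Sys(P)=s:=\frac{3+\sqrt5}{5}.
\end{equation}

For convex bodies $X,Y$ in two symplectic vector spaces, with the origins in their interiors,
the $2$-product $X\otimes_2Y$ is the body whose gauge satisfies
$\|(x,y)\|^2=\|x\|_X^2+\|y\|_Y^2$. Its capacity is $\min\{\ehz(X),\ehz(Y)\}$, and if the two
capacities are equal then $\Sys(X\otimes_2Y)=\Sys(X)\Sys(Y)$; see~\cite{HKO2}. As
in~\cite{HKO}, let $P_n\subset\R^{2n}$ be the $2$-product of $m=\lfloor n/2\rfloor$ copies of
$P$ and, when $n$ is odd, one round disc of area $c_0$. Then
\begin{equation}\label{Pn}
\ehz(P_n)=c_0,\qquad \Sys(P_n)=s^m .
\end{equation}
The additional point is that $2$-products keep the inradius bounded below. The gain in volume
is therefore exponential in $n$, while each step from $r_{j+1}$ to $r_j$ costs only a fixed
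factor.

\begin{proposition}\label{prop}
Put $\rho=\sqrt{c_0/\pi}$ and $r=\cos\frac{\pi}{5}$. For $0\le i<2n$,
$$\left(\frac{r_{2n-i}(P_n)}{\rho}\right)^{2n-i}\le\Bigl(\frac{\rho}{r}\Bigr)^{i}s^{-m}.$$
\end{proposition}

\begin{proof}
Both pentagons contain the disc of radius $r$ about the origin, so $\|x\|_P\le|x|/r$. The disc
of area $c_0$ has radius $\rho>r$. Adding the squared gauges gives $rB\subset P_n$. By
monotonicity of mixed volumes, \eqref{Pn}, and $\Vol(B)=\pi^n/n!$,
$$V(P_n[2n-i],B[i])\le r^{-i}\,\Vol(P_n)=r^{-i}\rho^{2n}s^{-m}\,\Vol(B).$$
Now divide by $\rho^{2n-i}\Vol(B)$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm-false}}]
We have $c_0<3.442$ and $\pi r^2>2.056$, so $(\rho/r)^2<1.69$. Also $s>1.047$. Hence
$$\rho/r<1.3<1.047^6<s^6 .$$
If $i\le n/12$ then $6i\le m$, and Proposition~\ref{prop} gives $r_{2n-i}(P_n)<\rho$. In other
words, $\pi r_{2n-i}(P_n)^2<\ehz(P_n)$. These finitely many strict inequalities remain true
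for a smooth strictly convex body close enough to $P_n$.
\end{proof}

The same bodies apply to a relative version of the problem. Lisi and Rieser~\cite{LR}
introduced a capacity for a domain together with a coisotropic submanifold. We write $\clr(D)$
for the capacity of a convex domain $D\subset\R^{2n}$ relative to the hyperplane $\{p_n=0\}$.
Jin and Lu~\cite[Section 8]{JL} conjectured an analogue of Viterbo's inequality for it. The
ratio $\clr(D)^n/(n!\,\Vol(D))$ equals $2^{-n}$ for the ball, and $1/2$ for the ellipsoid with
symplectic areas $(1,\dots,1,2)$. The next theorem shows that neither body is extremal when
$n\ge3$, and that the best constant grows exponentially.

\begin{theorem}\label{thm-coiso}
Let $n\ge3$ and $0<\lambda<s^{\lfloor (n-1)/2\rfloor}$. There is a bounded convex domain
$D\subset\R^{2n}$, cut by $\{p_n=0\}$ into two parts of equal volume, such that
$$\clr(D)^n>\frac{\lambda}{2}\,n!\,\Vol(D).$$
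\end{theorem}

\begin{remark}
Theorem~\ref{thm-true} does not follow from $(\mathrm V_1)$ by concentration of measure alone.
A few long spikes can account for most of the mean width of $K$ while contributing very little
to $r_j(K)$. The main step of the proof, Lemma~\ref{lem-trim}, shows that the mean width
inequality survives when the difference body of $K$ is cut down to a ball of bounded radius.
\end{remark}

\subsection{Discussion and Open Questions}

\noindent{\bf (i) The Critical Index}

\vskip3pt
Let $j(n)$ be the largest $j$ for which $(\mathrm V_j)$ holds for all convex bodies in
$\R^{2n}$. By~\cite{AO} and Theorem~\ref{thm-false}, $1\le j(n)<23n/12$ for $n\ge12$.

\vskip3pt
{\bf Question 1:} Is $j(n)$ bounded below by a positive multiple of $n$?

\medskip
\noindent{\bf (ii) Low Dimensions}

\vskip3pt
Our counterexample for the surface area needs six copies of $P$, and the proof of
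Theorem~\ref{thm-coiso} needs one spare degree of freedom.

\vskip3pt
{\bf Question 2:} In $\R^4$, does the ball maximize $\ehz$ among convex bodies of given surface
area? Is $\clr(D)^2\le\Vol(D)$ for every convex domain $D\subset\R^4$ that meets $\{p_2=0\}$?

\section{Clarke Duality and Intrinsic Volumes}

This section collects the results used in the proof of Theorem~\ref{thm-true}. From now on
$d=2n$, we identify $\R^{d}$ with $\C^n$, and $h_K$ is the support function of $K$. We write
$M^*(K)=r_1(K)$ for the average of $h_K$ over the unit sphere.

For a bounded measurable map $\xi:\R/2\pi\mathbb Z\to\C^n$ with mean zero and Fourier
coefficients $\xi_k$, put
$$a(\xi)=\sum_{k\ne0}\frac{|\xi_k|^2}{k}.$$
Up to the choice of orientation, $\pi a(\xi)$ is the action of a loop with velocity $\xi$.
Square brackets $[\,\cdot\,]$ around a function on the circle denote its average. Clarke's
dual action principle~\cite{Cl}, in the form given in~\cite{AO}, implies that for every convex
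body $K$ with the origin in its interior,
\begin{equation}\label{clarke}
[h_K(\xi)]\ge\Bigl(\frac{\ehz(K)}{\pi}\,|a(\xi)|\Bigr)^{1/2}.
\end{equation}
The absolute value is allowed because reversing time changes the sign of $a(\xi)$ and leaves
the left side unchanged. For $K=B$ we get $|a(\xi)|\le[\,|\xi|\,]^2$.

With the convention $r_0^0=1$, Steiner's formula reads
\begin{equation}\label{steiner}
\Vol(K+tB)=\Vol(B)\sum_{k=0}^d\binom dk r_k(K)^k\,t^{d-k}.
\end{equation}
By the Aleksandrov--Fenchel inequalities, the sequence $k\mapsto\log\bigl(r_k(K)^k\bigr)$,
$0\le k\le d$, is concave. See~\cite{Sch} for both facts. We also need the following form of
the main result of~\cite{AMO}.

\begin{theorem}[Artstein-Avidan--Milman--Ostrover]\label{thm-amo}
There is a universal constant $A\ge0$ such that $r_d(K)\ge e^{-A}\sqrt{\ehz(K)/\pi}$ for every
convex body $K\subset\R^d$.
\end{theorem}

The last tool is a reverse form of Aleksandrov's inequality for bodies of bounded diameter.
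Estimates of this kind are known, see Paouris, Pivovarov and Valettas~\cite{PPV}. We include a
proof of the version we need.

\begin{lemma}\label{lem-gordon}
If a convex body $L\subset\R^d$ lies in a ball of radius $R$, then
$$r_j(L)\ge M^*(L)-R\sqrt{2j/d}\qquad(1\le j\le d).$$
\end{lemma}

\begin{proof}
Translate $L$ so that $L\subset RB$. Let $G$ be a standard Gaussian $j\times d$ matrix, and let
$g\in\R^d$ and $g'\in\R^j$ be independent standard Gaussian vectors. Write $\gamma_k$ for the
expected length of a standard Gaussian vector in $\R^k$. It increases with $k$, and
$\sqrt{k/2}\le\gamma_k\le\sqrt k$.

For $u\in S^{j-1}$ and $x\in L$, compare the processes $\langle Gx,u\rangle$ and
$\langle g,x\rangle+R\langle g',u\rangle$. Their mean square increments are, respectively,
$$|x-x'|^2+\langle x,x'\rangle|u-u'|^2\qquad\text{and}\qquad|x-x'|^2+R^2|u-u'|^2 .$$
These agree when $u=u'$, and the first never exceeds the second. Gordon's min-max comparison
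theorem~\cite{Go} therefore shows that $\mu:=\min_{u\in S^{j-1}}h_{GL}(u)$ satisfies
$$\E\mu\ge\E h_L(g)-R\,\E|g'|=\gamma_dM^*(L)-R\gamma_j .$$

When $\mu>0$, the set $GL$ contains the ball of radius $\mu$. Let $\kappa_j$ be the volume of
the unit ball in $\R^j$. Jensen's inequality gives $\E\Vol_j(GL)\ge\kappa_j(\E\mu)_+^j$. On the
other hand, the row space of $G$ is uniformly distributed and independent of $\det(GG^T)$. By
Kubota's formula,
$$\E\Vol_j(GL)=r_j(L)^j\,\kappa_j\,\E\sqrt{\det(GG^T)}
=r_j(L)^j\,\kappa_j\prod_{l=0}^{j-1}\gamma_{d-l}\le\kappa_j\bigl(r_j(L)\gamma_d\bigr)^j .$$
Hence $r_j(L)\ge M^*(L)-R\gamma_j/\gamma_d$, which proves the lemma.
\end{proof}

\section{Proofs of Theorems~\ref{thm-true} and~\ref{thm-coiso}}

We begin with a bounded version of the mean width inequality. The proof of $(\mathrm V_1)$
in~\cite{AO} tests \eqref{clarke} on Hopf circles. We test it on perturbations of these circles.

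\begin{lemma}\label{lem-trim}
Let $K\subset\R^d$ be a convex body with $\ehz(K)=\pi$, and let $X=\frac12(K-K)$. Then
$M^*(X\cap3B)\ge1$.
\end{lemma}

\begin{proof}
We may assume that the origin is interior to $K$. Since $h_X(y)=\frac12(h_K(y)+h_K(-y))$,
applying \eqref{clarke} to $\xi$ and to $-\xi$ gives
\begin{equation}\label{clarkeX}
[h_X(\xi)]\ge|a(\xi)|^{1/2}
\end{equation}
for every $\xi$ with mean zero. The support function of an intersection is an infimal
convolution:
$$h_{X\cap3B}(y)=\min_{v}\bigl(h_X(y-v)+3|v|\bigr).$$

Fix a unit vector $u$. For $\theta\in[0,\pi)$ choose measurably a minimizer $v(\theta)$ for
$y=e^{i\theta}u$, and extend it by $v(\theta+\pi)=-v(\theta)$. As $X=-X$, the vector
$v(\theta)$ is a minimizer for every $\theta$, and $|v(\theta)|\le1$. Both $v$ and
$\xi(\theta):=e^{i\theta}u-v(\theta)$ have mean zero. Put $\delta=[\,|v|\,]$. Then
$|v_1|\le\delta$ and $|a(v)|\le\delta^2$, so
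$$a(\xi)=1-2\,\mathrm{Re}\langle u,v_1\rangle+a(v)\ge1-2\delta-\delta^2 .$$

We claim that
$$[h_{X\cap3B}(e^{i\theta}u)]=[h_X(\xi)]+3\delta\ge1 .$$
This is clear if $\delta\ge1/3$. If $\delta<1/3$, then $1-2\delta-\delta^2\ge(1-3\delta)^2$,
and the claim follows from \eqref{clarkeX}. Averaging over $u$ completes the proof.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm-true}}]
Scale $K$ so that $\ehz(K)=\pi$, and put $\varepsilon=j/d$. Theorem~\ref{thm-amo} gives
$r_j(K)\ge r_d(K)\ge e^{-A}$. It is therefore enough to prove
\begin{equation}\label{goal}
r_j(K)\ge1-C'\varepsilon^{1/6}
\end{equation}
with a universal constant $C'$, and we may assume that $\varepsilon\le1/2$ and $r_j(K)<1$.

We first bound the covering numbers of $K$. Let $\varphi(k)=\log\bigl(r_k(K)^k\bigr)$. For
$k\ge j$ we have $\varphi(k)\le0$, because the radii decrease. For $k<j$, concavity gives
$$0>\varphi(j)\ge\frac{d-j}{d-k}\,\varphi(k)+\frac{j-k}{d-k}\,\varphi(d).$$
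Since $\varphi(d)\ge-Ad$, it follows that $\varphi(k)\le Ajd/(d-j)\le2Aj$.

Fix $R>0$, and let $x_1,\dots,x_N$ be a maximal $R$-separated subset of $K$. The open balls of
radius $R/2$ about these points are disjoint and lie in $K+\frac R2B$. By \eqref{steiner},
\begin{equation}\label{cover}
N\le\sum_{k=0}^d\binom dk e^{\varphi(k)}\Bigl(\frac2R\Bigr)^k
\le e^{2Aj}\Bigl(1+\frac2R\Bigr)^d,
\qquad\text{so}\qquad \frac{\log N}{d}\le2A\varepsilon+\frac2R .
\end{equation}

Next we find a piece of $K$ with small diameter and large mean width. Put
$$K_l=K\cap\bigl(x_l+(R+6)B\bigr),\qquad Y_l=\tfrac12(K_l-K_l)\cap3B .$$
A point of $X\cap3B$ has the form $\frac12(x-y)$ with $x,y\in K$ and $|x-y|\le6$. By
maximality, $x$ is within distance $R$ of some $x_l$, and then $x,y\in K_l$. Hence
$h_{X\cap3B}\le\max_lh_{Y_l}$.

Each function $h_{Y_l}$ is $3$-Lipschitz. For a standard Gaussian vector $g$, Gaussian
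concentration thus gives $\E\exp\bigl(t(h_{Y_l}(g)-\E h_{Y_l}(g))\bigr)\le e^{9t^2/2}$ for all
$t>0$, and consequently
$$\E\max_lh_{Y_l}(g)\le\max_l\E h_{Y_l}(g)+3\sqrt{2\log N}.$$
Divide by $\gamma_d\ge\sqrt{d/2}$, and use Lemma~\ref{lem-trim} together with
$M^*(Y_l)\le M^*(K_l)$. We obtain an index $l$ for which
\begin{equation}\label{piece}
M^*(K_l)\ge1-6\sqrt{(\log N)/d}.
\end{equation}

Finally, $r_j(K)\ge r_j(K_l)$. Lemma~\ref{lem-gordon}, \eqref{cover} and \eqref{piece} now give
$$r_j(K)\ge1-6\sqrt{2A\varepsilon+2/R}-(R+6)\sqrt{2\varepsilon}.$$
The choice $R=\varepsilon^{-1/3}$ yields \eqref{goal}.
\end{proof}

\subsection{The Coisotropic Capacity}

Write $\R^{2n}=\R^{2n-2}\times\C$, with points $(w,z)$ and $z=q_n+ip_n$. The characteristic
leaves of the hyperplane $\{p_n=0\}$ are the lines on which $w$ is constant. A
\emph{leafwise chord} of a domain $D$ is a characteristic arc on $\partial D$ whose endpoints
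lie on the same leaf. Its action is the integral along the arc of the radial primitive of the
symplectic form. We use the representation formula of Jin and Lu~\cite{JL}: if $D$ is a
bounded convex domain that contains the origin and has $C^{1,1}$ boundary, then $\clr(D)$ is
the least positive action of a leafwise chord.

\begin{proof}[{\bf Proof of Theorem~\ref{thm-coiso}}]
Approximate and rescale $P_{n-1}$. By \eqref{Pn} we obtain a smooth strictly convex body
$X\subset\R^{2n-2}$, with the origin in its interior, such that $\ehz(X)=1$ and
$\Sys(X)>\lambda$. Set
$$H(w,z)=\|w\|_X^2+\frac{\pi}{2}|z|^2,\qquad D=\{H<1\}.$$
The function $H$ is convex, $2$-homogeneous and of class $C^{1,1}$. The domain $D$ is invariant
under $z\mapsto\bar z$, so its two halves have equal volume. By homogeneity,
$$n!\,\Vol(D)=\int_{\R^{2n}}e^{-H}=2\,(n-1)!\,\Vol(X)=\frac{2}{\Sys(X)}<\frac2\lambda .$$

It remains to show that $\clr(D)\ge1$. Parametrize a leafwise chord of positive action as a
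trajectory $(w(t),z(t))$, $0\le t\le T$, of the Hamiltonian flow of $H$. By Euler's identity
its action is $T$. The endpoint condition says that $w(T)=w(0)$ and that $z(0)$ and $z(T)$ are
real. The two components evolve independently.

If $w(0)\ne0$, then a dilate of $w$ is a closed characteristic on $\partial X$ with action $T$,
so $T\ge\ehz(X)=1$. If $w(0)=0$, then $z(0)\ne0$, and $z$ rotates uniformly with period $2$. It
returns to the real axis only at integer times, so again $T\ge1$. Therefore
$$\clr(D)^n\ge1>\frac\lambda2\,n!\,\Vol(D).\qedhere$$
\end{proof}

\end{document}
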